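\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Rem}[Thm]{Remark}
\newenvironment{claim}{\par\medskip\noindent\textbf{Claim:}\space}{\par}

\newcommand{\h}{\mathfrak h}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathbb F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{THE INTEGRAL MOTIVE OF THE FANO SURFACE OF LINES}
\author{Claude}
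\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the coefficient rings over which the Albanese map of the Fano surface of a smooth cubic threefold induces a split surjection of Chow motives. For a cubic containing a line over any field, $20$ times the identity factors through this map, and $20$ is optimal. We also show that the motive of the Fano surface of a very general complex cubic is of Abelian type exactly when $2$ is invertible in the coefficient ring.
\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\PP^4$ be a smooth cubic threefold over a field $k$, and let $S$ be its Fano surface of lines. Fix a line $o\in S(k)$ and let $i:S\to A$ be the Albanese map with $i(o)=0$. Diaz \cite{D} proved that $\h(i):\h(A)\to\h(S)$ is a split surjection of Chow motives with rational coefficients when $\operatorname{char}k\ne2$. Hence the rational motive of $S$ is finite-dimensional and of \emph{Abelian type}. By the latter we mean that it is a direct summand of a finite sum $\bigoplus_j\h(B_j)(n_j)$, where the $B_j$ are Abelian varieties. Laterveer \cite{L}, using the construction of Galkin and Shinder \cite{GS}, then showed that finite-dimensionality passes from any smooth complex cubic to its variety of lines. Fu, Laterveer and Vial \cite{FLV} expressed the motive of that variety in terms of the motive of the cubic.

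These results all use rational coefficients. We ask which denominators are really needed. Chow groups and motives will have integral coefficients unless a commutative coefficient ring $\Lambda$ is specified. For the splitting of $\h(i)$ the answer is complete:

\begin{Thm}\label{1}
Let $k$ be any field, and let $d\geq0$ generate the group of degrees of the zero-cycles in $i^*CH^2(A)$.
\begin{enumerate}[label=(\alph*)]
\item There is a morphism $\gamma:\h(S)\to\h(A)$ with $\h(i)\circ\gamma=20\Delta_S$. In particular, $d$ divides $20$.
\item The morphism $\h(i)$ is split-surjective with coefficients in $\Lambda$ if and only if $2d$ is invertible in $\Lambda$.
\item If $k=\CC$ and $\End(A)=\Z$, then $10$ divides $d$, and $N\Delta_S$ factors through $\h(i)$ if and only if $20$ divides $N$.
\end{enumerate}
\end{Thm}

The proof also shows that $\h(S)$ is always of Abelian type over $\Z[1/2]$. Although $\h(i)$ never splits integrally, $\h(S)$ could still be a summand of the motives of other Abelian varieties, with arbitrary Tate twists. Our second result decides when this happens, provided that $\End(A)=\Z$. Write $\theta$ for the principal polarization of $A$.

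\begin{Thm}\label{2}
Let $k=\CC$ and suppose that $\End(A)=\Z$. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item the integral motive $\h(S)$ is of Abelian type;
\item the integral motive $\h(X)$ is of Abelian type;
\item the minimal class $\theta^4/4!\in H^8(A,\Z)$ is algebraic;
\item $X$ has an integral Chow decomposition of the diagonal.
\end{enumerate}
\end{Thm}

The equivalence of (iii) and (iv) is due to Voisin \cite{V17}, for every smooth complex cubic threefold. Our proof that these conditions imply (i) and (ii) also works for every such cubic. We do not know whether the converse implications hold without the hypothesis on $\End(A)$.

A very general cubic satisfies $\End(A)=\Z$. Engel, de Gaay Fortman and Schreieder (\cite{EGS} Theorem 1.3) proved that for such a cubic every curve class on $A$ is an even multiple of $\theta^4/4!$. This gives:

\begin{Cor}\label{3}
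Let $X$ be a very general complex cubic threefold. Then $\h(S)$ is of Abelian type with coefficients in $\Lambda$ if and only if $2$ is invertible in $\Lambda$. Neither $\h(S)$ nor $\h(X)$ is of Abelian type integrally.
\end{Cor}

The closest earlier result in the direction of (i)$\Rightarrow$(iii) seems to be one of Voisin \cite{V22}. For a Mumford--Tate general cubic, she showed that a universal codimension $2$ cycle makes the first K\"unneth projector of $A$ algebraic. In our situation $H^3(X)$ may occur in any degree of the cohomology of any Abelian variety, and the main work is to bring it back to $H^1(A)$.

In Section 2 we prove an integral relation on $S\times S$, from which Theorem \ref{1} is deduced in Section 3. Section 4 contains two results on the symplectic group at the prime $2$. They are applied in Section 5 to prove Theorem \ref{2} and Corollary \ref{3}. Our convention is $\Hom(\h(Y),\h(Z)(n))=CH^{\dim Y+n}(Y\times Z)$, so that $\h(i)\circ\gamma=(id\times i)^*\gamma$. A subscript on a divisor class on a product denotes pull-back from the corresponding factor.

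\section{A Quadratic Relation}

In every characteristic, $S$ is a smooth, geometrically connected surface (\cite{AK} 1.12, 1.16). Let $S\xleftarrow{p}\mathcal L\xrightarrow{q}X$ be the universal line, $h$ the hyperplane class and $g$ the Pl\"ucker class. Let $I^\circ\subset S\times S\setminus\Delta_S$ be the scheme of pairs of distinct incident lines. Its closure is a divisor $I$, and we put $C=I|_{o\times S}\in\Pic(S)$.

We use the following classical facts. For (a) and (b) see \cite{CG} or \cite{H} Chapter 5, and for (c) see \cite{Co} and \cite{Be}.

\begin{Prop}\label{facts}
Let $k=\CC$.
\begin{enumerate}[label=(\alph*)]
\item The map $p_*q^*:H^3(X,\Z)\to H^1(S,\Z)=H^1(A,\Z)$ is an isomorphism. Up to sign, it carries the intersection form to $\langle x,y\rangle=\int_Axy\,\theta^4/4!$.
\item In cohomology, $i_*[S]=\theta^3/3!$, $i^*\theta=2C$ and $K_S=g=3C$. Moreover $C^2=5$ and $\deg q=6$.
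\item The groups $H^j(S,\Z)$ are torsion-free, and $i^*:H^2(A,\Z)\to H^2(S,\Z)$ is injective with cokernel of order $2$.
\end{enumerate}
\end{Prop}

Call a cycle on a product \emph{decomposable} if it is a sum of norms, from finite extensions of $k$, of exterior products. The next result is an integral analogue of Voisin's quadratic relation for cubic fourfolds \cite{V08}, and the excess intersection argument is hers.

\begin{Prop}\label{quad}
Let $k\subset\CC$. Suppose that $I^\circ$ is smooth of dimension $3$, and that $X$ contains a $k$-line $o'$, skew to $o$, such that $o$ and $o'$ span a smooth hyperplane section $Y$. Then
\[
I^2-I\cdot(g_1+g_2)-2\Delta_S\in CH^2(S\times S)
\]
is decomposable.
\end{Prop}

\begin{proof}
Let $G$ be the Grassmannian of lines in $\PP^4$, and let $Z\subset G\times G$ be the locus of incident pairs. Its class is decomposable, since $G$ is cellular. Away from the diagonal, $Z$ is smooth of codimension $2$, with normal bundle
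\[
\mathcal Hom\bigl(U_1\cap U_2,\ \cO^5/(U_1+U_2)\bigr),
\]
where $U_1,U_2$ are the tautological subbundles. This bundle has first Chern class $g_1+g_2+h$, where $h$ is pulled back by the map that sends two lines to their common point. Let $j$ be the inclusion of $I^\circ$. On $S\times S\setminus\Delta_S$, the excess intersection formula (\cite{F} Theorem 6.3) gives
\[
[Z]=I\cdot(g_1+g_2)+j_*h-I^2 .
\]

Over the same open set, $(q\times q)^{-1}(\Delta_X)$ is isomorphic to $I^\circ$ and has the expected dimension. So $j_*h$ is the restriction of
\[
\Psi=(p\times p)_*(q\times q)^*(h_1\cdot\Delta_X).
\]
Now $h_1\cdot\Delta_X$ is the push-forward of $\Delta_Y$. The projections from $o$ and $o'$ present $Y$ as the blow-up of $\PP^1\times\PP^1$ along an \'etale subscheme of degree $5$. By the blow-up formula $\Delta_Y$ is decomposable, and hence so is $\Psi$. The localization sequence gives an integer $m$ with
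\[
I^2-I\cdot(g_1+g_2)=\Psi-[Z]|_{S\times S}+m\Delta_S .
\]

Restrict this equality to $o\times S$ and take degrees. The left side gives $5-15$, and $\Psi$ gives $\deg q=6$. The class $[Z]$ gives the degree on $S$ of the Schubert class $\sigma_2=g^2-\sigma_{1,1}$, which is $45-27=18$. Hence $m=2$.
\end{proof}

\section{Proof of Theorem \ref{1}}

\begin{Prop}\label{four}
Over any field, there are classes $\gamma_0\in CH^2(S\times A)$, $C\in\Pic(S)$ and $D\in\Pic(A)$ such that
\[
(id\times i)^*\gamma_0=4(\Delta_S-S\times o),\qquad i^*D=2C,\qquad \deg C^2=5 .
\]
\end{Prop}

\noindent We first treat a general cubic in characteristic $0$, and then specialize.

\begin{claim}
Proposition \ref{four} holds under the hypotheses of Proposition \ref{quad}.
\end{claim}

\begin{proof}[Proof of Claim]
The map $i^*$ is an isomorphism on $\Pic^0$. By Proposition \ref{facts}(c) and the Lefschetz $(1,1)$ theorem, $i^*:\Pic(A_{\bar k})\to\Pic(S_{\bar k})$ is therefore injective, with cokernel killed by $2$. Both varieties have rational points, so taking Galois invariants gives
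\begin{equation}\label{pic}
2\Pic(S_K)\subset i^*\Pic(A_K)
\end{equation}
for every finite extension $K/k$. This provides $D$.

The class $\lambda=I-C_1-C_2$ is trivial on $o\times S$ and on $S\times o$. It thus defines a pointed morphism $S\to\Pic^0(S)$, which factors through $A$. Hence $\lambda$ belongs to the subring $\mathcal R=(id\times i)^*CH^*(S\times A)$. Proposition \ref{quad} says that
\[
2\Delta_S=\lambda^2+\lambda\cdot(2C-g)_1+\lambda\cdot(2C-g)_2+\delta .
\]
Here $\delta$ is a sum of cycles $z\times S$, cycles $S\times z$, and norms of exterior products of divisors. By \eqref{pic}, twice each term on the right lies in $\mathcal R$, except possibly for the terms $S\times z$. So $4\Delta_S=(id\times i)^*\gamma_1+S\times z$ for some $\gamma_1$ and $z$. Restriction to $o\times S$ gives $z=4o-i^*(\gamma_1|_{o\times A})$. We may take $\gamma_0=\gamma_1-S\times(\gamma_1|_{o\times A})$.
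\end{proof}

\begin{claim}
For a smooth cubic threefold with a line over a discrete valuation ring, Proposition \ref{four} passes from the generic fiber to the special fiber.
\end{claim}

\begin{proof}[Proof of Claim]
The relative Fano surface $\mathcal S$ is smooth and projective. By smooth proper base change and the N\'eron--Ogg--Shafarevich criterion (\cite{BLR} 7.4, Theorem 5), the Albanese variety of its generic fiber extends to an Abelian scheme $\mathcal A$. The Albanese map extends to $\mathcal S\to\mathcal A$ by the N\'eron property. Specialization of cycles commutes with pull-backs, products and degrees (\cite{F} 20.3). So the three identities hold on the special fiber $\mathcal S_0$, with the special fiber $\mathcal A_0$ in place of the Albanese variety. The pointed morphism $\mathcal S_0\to\mathcal A_0$ factors through that Albanese variety, and we pull back $\gamma_0$ and $D$ accordingly.
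\end{proof}

\begin{proof}[Proof of Proposition \ref{four}]
Choose coordinates so that $o$ is a fixed coordinate line. Let $T$ be the $\Z$-scheme of pairs consisting of a nonsingular cubic form vanishing on $o$ and a line $o'$ on this cubic. It is irreducible and smooth over $\Z$.

The generic point of $T$ satisfies the hypotheses of Proposition \ref{quad}. Indeed, the pairs of distinct incident lines in $\PP^4$ form a smooth variety of dimension $10$, and each pair imposes $7$ independent conditions on cubics. Generic smoothness gives the hypothesis on $I^\circ$ for a general complex cubic, and any complex cubic can be moved so as to contain $o$. Next, the hyperplanes through $o$ form a plane, while those tangent to $X$ at a point of $o$ form at most a curve. By Bertini's theorem, a general one cuts out a smooth cubic surface, and this surface contains a line skew to $o$.

Let $t\in T$ be the image of the $k$-point given by our cubic and $o'=o$. A regular system of parameters at $t$ yields a chain of discrete valuation rings leading from the function field of $T$ to the residue field of $t$. Apply the two claims, and then extend scalars to $k$.
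\end{proof}

When $k=\CC$ and $\End(A)=\Z$, the Hodge group of $A$ is the full symplectic group, because $\dim A=5$ is odd (\cite{R} Theorem 1). The integral Hodge classes of degree $2j$ on $A$ are then the multiples of $\theta^j/j!$. Likewise, the morphisms of Hodge structures $H^1(A,\Z)(-1)\to H^3(A,\Z)$ are the multiples of $x\mapsto\theta x$.

\begin{proof}[Proof of Theorem \ref{1}]
Applying the first identity of Proposition \ref{four} to a zero-cycle $z$ on $S$ gives
\begin{equation}\label{zero}
4\bigl(z-\deg(z)\,o\bigr)\in i^*CH^2(A).
\end{equation}

(a) Take $z=C^2$. Since $4C^2=i^*D^2$, we get $20\,o=i^*w$ for some $w\in CH^2(A)$. Put $\gamma=5\gamma_0+S\times w$.

(b) Taking $z\in i^*CH^2(A)$ of degree $d$ in \eqref{zero}, we see in the same way that $4d\Delta_S$ factors through $\h(i)$. This proves sufficiency.

Conversely, a splitting over $\Lambda$ makes $CH^*(A)\otimes\Lambda\to CH^*(S)\otimes\Lambda$ surjective. Since $\deg o=1$, the integer $d$ is invertible in $\Lambda$. If $2$ is not invertible, then $\Lambda$ maps to a field of characteristic $2$, so $\Pic(A)/2\to\Pic(S)/2$ is surjective. As $C^2=5$, some divisor $D'$ on $A$ then has $(i^*D')^2$ odd. But the integral $2$-adic cohomology of $A_{\bar k}$ (crystalline cohomology, if $\operatorname{char}k=2$) is an exterior algebra on its part of degree $1$. The square of any class of degree $2$ in this algebra is divisible by $2$, a contradiction.

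(c) We have $\int_Si^*(\theta^2/2)=10$, so $10$ divides $d$. If $\h(i)\circ\gamma=N\Delta_S$, then $d$ divides $N$. Identify $H^3(S,\Z)$ with $H^1(A,\Z)(-1)$ by means of Poincar\'e duality and $\langle\,,\rangle$. On this group, $\gamma$ acts as $x\mapsto a\theta x$ for an integer $a$. Since $\int_Si^*(\theta xy)=4\langle x,y\rangle$, we get $N=\pm4a$. Thus $20$ divides $N$.
\end{proof}

\begin{Rem}
If $S(k)$ is empty, one can replace $A$ by the Albanese torsor. The classes $g^2$ and $\sigma_{1,1}$ have degrees $45$ and $27$. Taking norms in Theorem \ref{1}(a) from residue fields of closed points, we find that $180\Delta_S$ still factors through $\h(i)$.
\end{Rem}

\section{Two General Principles}

In this section $R=\Z_{(2)}$, and $V$ is a free $R$-module of rank $10$ with a unimodular alternating form $\langle\,,\rangle$. We write $\Sp$ for its symplectic group scheme. A bar denotes reduction modulo $2$. Invariants and equivariant maps over $\F_2$ always refer to the algebraic group, not to its finite group of $\F_2$-points.

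The first principle will allow us to integrate over an Abelian variety that has no direct factor $A$ at the prime $2$, even if it has factors isogenous to $A$.

\begin{Prop}\label{contract}
Let $H$ be an $R$-lattice in a finite-dimensional representation $(V_\Q\otimes U)\oplus H'$ of $\Sp_\Q$, where the action on $U$ and $H'$ is trivial. Suppose that every composite $V\to H\to V$ of rationally equivariant maps is divisible by $2$. Let $P$ be a representation of $\Sp$ on a free $R$-module of finite rank, and let
\[
t\in P\otimes\wedge^*H,\qquad t'\in P\otimes(\wedge^*H)^\vee
\]
be invariant under $\Sp_\Q$. Then their contraction $\tau\in P\otimes P$ satisfies $\bar\tau\in\bar P^{\Sp}\otimes\bar P^{\Sp}$.
\end{Prop}

\noindent Note that $H$ need not be stable under $\Sp(R)$. For the proof, we extend scalars to $O=\Z[z]_{(2)}$ without changing notation. This is a discrete valuation ring with uniformizer $2$ and infinite residue field $\kappa$. The hypothesis on $H$ is preserved, and $U$ is now a vector space over the fraction field $F$ of $O$.

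For a primitive vector $v\in V$, define $\iota_v:U\to H_F$ and $\rho_v:H_F\to U$ by
\[
\iota_v(u)=v\otimes u,\qquad\rho_v(x\otimes u)=\langle x,v\rangle u,\qquad\rho_v(H')=0 .
\]
Then $\rho_w\iota_v=\langle v,w\rangle$. The transvection $\sigma_s:x\mapsto x+s\langle x,v\rangle v$ acts on $H_F$ as $1+sN_v$, where $N_v=\iota_v\rho_v$. Consider the lattices $U_v^-=\iota_v^{-1}(H)$ and $U_v^+=\rho_v(H)$ in $U$. Since $\kappa$ is infinite, there are bases $(v_a)$ and $(w_b)$ of $V$ for which every $\langle v_a,w_b\rangle$ is a unit. For $j\geq1$, set
\[
L_j^-=\bigcap_a\wedge^jU^-_{v_a},\qquad L_j^+=\sum_b\wedge^jU^+_{w_b}.
\]

\begin{claim}
$L_j^-\subset2L_j^+$.
\end{claim}

\begin{proof}[Proof of Claim]
The lattice $L_1^-$ consists of the equivariant maps $V\to H$, and $(L_1^+)^\vee$ consists of the equivariant maps $H\to V$. So the case $j=1$ is the hypothesis.

In general, let $U_0=\sum_aU^-_{v_a}$. By the choice of bases, this lattice lies in every $U^+_{w_b}$. Take $y\in L_j^-\subset\wedge^jU_0$ and $\zeta\in(L_j^+)^\vee\subset\wedge^jU_0^\vee$. Any contraction of $y$ with $j-1$ elements of $U_0^\vee$ lies in every $U^-_{v_a}$, hence in $L_1^-$. Over a field, a $j$-vector belongs to the $j$-th exterior power of the span of these contractions. So $\bar y$ lies in $\wedge^j$ of the image of $L_1^-$ in $\bar U_0$. Dually, $\bar\zeta$ lies in $\wedge^j$ of the image of $(L_1^+)^\vee$ in $\bar U_0^\vee$. These two images are orthogonal by the case $j=1$. Thus $\zeta(y)\in2O$.
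\end{proof}

Let $\mathcal E_j$ be the $O$-module of endomorphisms of $\wedge^jH_F$ all of whose conjugates under $\Sp(O)$ preserve $\wedge^jH$.

\begin{claim}
For $m\in\mathcal E_j$ and primitive $v$, we have $\tr(m\circ\wedge^jN_v)\in2O$.
\end{claim}

\begin{proof}[Proof of Claim]
We also write $\iota_v,\rho_v$ for their $j$-th exterior powers. The trace in question is that of $c=\rho_vm\iota_v\in\End(\wedge^jU)$. The polynomial $\sigma_sm\sigma_{-s}$ takes values in $\mathcal E_j$ for all $s\in O$. Since $\kappa$ is infinite, interpolation shows that its coefficients lie in $\mathcal E_j$. The coefficient of $s^{2j}$ is $\pm\iota_vc\rho_v$.

As $\Sp(O)$ is transitive on primitive vectors, $\iota_wc\rho_w$ preserves $\wedge^jH$ for every primitive $w$. Composing two such maps, we find that each $\iota_{v_a}c^2\rho_{w_b}$ preserves $\wedge^jH$. Since $\iota_{v_a}(U^-_{v_a})$ is a direct summand of $H$, this means that $c^2(\wedge^jU^+_{w_b})\subset\wedge^jU^-_{v_a}$. Therefore $c^2L_j^+\subset L_j^-\subset2L_j^+$. All eigenvalues of $c$ thus have positive valuation, and $\tr c\in2O$.
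\end{proof}

\begin{proof}[Proof of Proposition \ref{contract}]
An endomorphism $\phi$ of $\wedge^jH$ defines an endomorphism $\phi^\natural$ of $\wedge^*H$ by
\[
\phi^\natural(h_1\wedge\dots\wedge h_n)=\sum_{|J|=j}\pm\,\phi(h_J)\wedge h_{J^c},
\]
with the shuffle signs. Let $\beta_j(\phi)\in P\otimes P$ be the contraction of $(1\otimes\phi^\natural)t$ with $t'$. The linear map $\beta_j$ is integral and $\Sp_F$-equivariant. For $\psi\in(P\otimes P)^\vee$, write $\psi(\beta_j(\phi))=\tr(m_\psi\phi)$ with $m_\psi\in\End(\wedge^jH)$. The map $\psi\mapsto m_\psi$ is equivariant and $(P\otimes P)^\vee$ is stable under $\Sp(O)$, so $m_\psi\in\mathcal E_j$. By the last claim, $\beta_j(\wedge^jN_v)$ is divisible by $2$.

Now $\sigma_s$ acts on $\wedge^*H_F$ as $1+\sum_{j\ge1}s^j(\wedge^jN_v)^\natural$. The invariance of $t$ gives
\[
(\sigma_{-s}\otimes1)\tau=\tau+\sum_{j\geq1}s^j\beta_j(\wedge^jN_v)\equiv\tau\pmod 2
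\]
for all $s\in O$. Transvections generate $\Sp(\kappa)$, which is Zariski dense. Hence $\bar\tau$ is invariant for the action on the first factor. It is also invariant for the diagonal action, and so for the action on the second factor.
\end{proof}

The second principle concerns $E=\wedge^*(V^{\oplus n})$, which will be the cohomology of $A^n$. Write $\int$ for the coefficient of the top class, and $x_r$ for the copy of $x\in V$ in the $r$-th summand. Choose a symplectic basis $e_a,e'_a$ of $V$, with $0\le a\le4$, and put
\[
\theta_r=\sum_ae_{a,r}e'_{a,r},\qquad\ell_{rs}=\sum_a(e_{a,r}e'_{a,s}+e_{a,s}e'_{a,r})\quad(r\ne s).
\]
Let $Q$ range over the additive group generated by these elements. Elements of positive even degree in an exterior algebra have divided powers, so $\exp Q\in E$.

Set $\cH=\Hom_{\Sp}(\bar V,\bar E)$. Since $\bar V$ is absolutely irreducible, the formula
\[
\int f(x)f'(y)=(f,f')\langle x,y\rangle
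\]
defines a symmetric bilinear form on $\cH$.

\begin{Prop}\label{span}
The maps $f_{r,Q}:x\mapsto x_r\exp Q$ span $\cH$ modulo the radical of this form.
\end{Prop}

\noindent This statement was suggested by Steinberg's tensor product theorem for symplectic groups in characteristic $2$ \cite{St}. We give a direct proof, which relies on $5-1$ being a power of $2$.

Write $\bar V$ as a sum of five copies of a hyperbolic plane $W$ with basis $e,e'$. Then $\bar E=D^{\otimes5}$, where $D=\wedge^*(W^{\oplus n})$ is a commutative algebra. We also use $\theta_r$, $\ell_{rs}$ and $\exp Q$ for the analogous elements of $D$, exponentials being formed before reduction. Thus $\exp Q\in\bar E$ equals $(\exp Q)^{\otimes5}$. Let
\[
D_0=D^{\SL_2},\qquad D_1=\Hom_{\SL_2}(W,D),
\]
with the forms $(w,w')=\int ww'$ and $(u,u')=\int u(e)u'(e')$.

As a representation, $D=\bigotimes_r(\F_2\oplus W\oplus\F_2\theta_r)$ is a sum of tensor powers of $W$. By the first fundamental theorem, which holds in every characteristic \cite{DP}, the multilinear invariants of $\SL_2$ are spanned by products of determinants. Hence the algebra $D_0$ is generated by the $\theta_r$ and $\ell_{rs}$, and the $D_0$-module $D_1$ is generated by the maps $\xi_r:x\mapsto x_r$.

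\begin{claim}
There is a linear map $\varphi:\cH\to D_1\otimes D_0$ that preserves the forms and sends $f_{r,Q}$ to $\xi_r\exp Q\otimes\exp Q$.
\end{claim}

\begin{proof}[Proof of Claim]
The group $\Sp$ contains $\SL_2^5$ and the permutations of the five planes. So restriction to the first plane defines a form-preserving map $\cH\to D_1\otimes(D_0^{\otimes4})^{\mathfrak S_4}$.

Choose a basis $(w_j)$ of $D_0$. Send a symmetric tensor $\sum_Jc_J\,w_{j_1}\otimes\dots\otimes w_{j_4}$ to $\sum_jc_{(j,j,j,j)}w_j$. Since the ground field is $\F_2$, this takes $w^{\otimes4}$ to $w$. It also preserves the forms. Indeed, the pairing of two symmetric tensors is a sum over pairs $(J,J')$, and its terms are constant on the orbits of simultaneous cyclic permutation. Orbits of size $2$ or $4$ contribute zero. The remaining pairs are those for which both $J$ and $J'$ are constant. Composing the two maps gives $\varphi$.
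\end{proof}

Let $\mathfrak a\subset D_0$ be the ideal generated by the $\ell_{rs}$. The involution of $W$ that exchanges $e$ and $e'$ belongs to $\SL_2$, and it exchanges the two terms of $\ell_{rs}$. Thus $\int\ell_{rs}w=0$ for all $w\in D_0$, so $\mathfrak a$ lies in the radical of $D_0$. Proposition \ref{span} therefore follows from the preceding claim and the next one.

\begin{claim}
The elements $\xi_r\exp Q\otimes\exp Q$ span $M=D_1\otimes(D_0/\mathfrak a)$.
\end{claim}

\begin{proof}[Proof of Claim]
Their span $M'$ contains the $\xi_r\otimes1$, and it is stable under multiplication by $\exp Q\otimes\exp Q-1$. For $Q=\theta_r$ and $Q=\ell_{rs}$, these multipliers are
\begin{equation}\label{lead}
\theta_r\otimes1+1\otimes\theta_r\qquad\text{and}\qquad\ell_{rs}\otimes1,
\end{equation}
up to terms of higher total degree. Let $M''$ be the span of the products of the $\xi_r\otimes1$ with monomials in the elements \eqref{lead}. We have
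\[
\theta_r\xi_r=0,\qquad\theta_s\xi_r=\ell_{rs}\xi_s\quad(r\neq s).
\]
So $M''$ is stable under each $\theta_s\otimes1$, and hence under each $1\otimes\theta_s$. It follows that $M''=M$. Each of the products spanning $M''$ agrees with an element of $M'$ up to terms of higher degree. Descending induction on the degree gives $M'=M$.
\end{proof}

\section{Motives of Abelian Type}

From now on $k=\CC$. By a \emph{$K$-class} on a smooth projective variety $Y$ we mean an element of $\ch(K_0(Y))\subset H^*(Y,\Q)$, where $K_0$ is algebraic $K$-theory. A \emph{$K$-map} $H^*(Y,\Q)\to H^*(Z,\Q)$ is a map
\[
x\mapsto pr_{Z*}\bigl(\alpha\cdot pr_Y^*(x\td_Y)\bigr),
\]
where $\alpha$ is a $K$-class on $Y\times Z$. By Grothendieck--Riemann--Roch, $K$-maps include the identity, preserve $K$-classes, and are closed under composition and tensor product. Transposing $\alpha$ gives the adjoint map for the pairings $\int xy\td$.

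We recall some facts about topological $K$-theory \cite{AH,At}. For spaces with torsion-free cohomology, the K\"unneth formula holds, and the leading terms of Chern characters are exactly the integral classes. In particular $\ch K^*_{top}(B)=H^*(B,\Z)$ for an Abelian variety $B$, and $\ch K^1_{top}(X)=H^3(X,\Z)$. This has three consequences.
\begin{itemize}
\item $K$-classes on Abelian varieties are integral.
\item A $K$-map from $X$ to $B$ sends $H^3(X,\Z)$ into $H^*(B,\Z)$.
\item The K\"unneth component $\omega\in H^3(X)\otimes H^3(X)$ of $\Delta_X$ is a $K$-class.
\end{itemize}
For the last point, $\ch(\cO_{\Delta_X})-\omega$ comes from $K^0_{top}(X)\otimes K^0_{top}(X)$. The group $K^0_{top}(X)$ is generated by the structure sheaves of $X$, a hyperplane section, a line and a point.

We identify $H^3(X,\Z)$ with $H^1(A,\Z)$, and write $\ell\in H^2(A\times A,\Z)$ for the class of the Poincar\'e bundle. The Fourier transform is the $K$-map with kernel $\exp\ell$. It maps $H^j(A,\Z)$ isomorphically onto $H^{10-j}(A,\Z)$ and sends $\theta$ to $\pm\theta^4/4!$ (see \cite{BG} Section 3).

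\begin{Prop}\label{key}
Suppose that $\End(A)=\Z$. Let $B$ be an Abelian variety, and let $f,f'$ be $K$-maps from $X$ to $B$ such that
\[
\int_Bf(x)f'(y)=m\langle x,y\rangle\qquad\text{for all }x,y\in H^3(X,\Z),
\]
with $m$ odd. Then $\theta^4/4!$ is algebraic.
\end{Prop}

\noindent We apply Section 4 with $V=H^1(A,R)$. The proof consists of three claims.

\begin{claim}
We may assume that $B=A^n\times B'$, that $H=H^1(B',R)$ satisfies the hypotheses of Proposition \ref{contract}, and that $f|_V$ and $f'|_V$ are $\Sp_\Q$-equivariant.
\end{claim}

\begin{proof}[Proof of Claim]
Write $H^1(B,R)\cong V^{\oplus n}\oplus H$ as Hodge structures over $R$, with $n$ maximal. Then $H=H^1(B',R)$ for an Abelian variety $B'$, and there is an isogeny $A^n\times B'\to B$ of odd degree. Pulling back $f$ and $f'$ multiplies $m$ by this degree. By maximality, every composite $V\to H\to V$ of morphisms of Hodge structures is divisible by $2$.

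The Lie algebra of the Hodge group of $A\times B'$ is reductive and surjects onto $\mathfrak s=\mathfrak{sp}(V_\Q)$. So it has the form $\mathfrak s\oplus\mathfrak s'$, where $\mathfrak s'$ acts trivially on $V$. Let $\eta=\eta_1+\eta_2$ be the element of its complexification that acts by $a-b$ in Hodge type $(a,b)$. Consider an irreducible summand $W_1\otimes W_2$ of $H_\CC$, where the $\mathfrak s$-module $W_1$ has highest weight $(\mu_1,\dots,\mu_5)\neq0$. If $c$ is an eigenvalue of $\eta_2$ on $W_2$, then both numbers $c\pm\sum\mu_a$ are eigenvalues of $\eta$, and so belong to $\{1,-1\}$. Hence $c=0$ and $W_1$ is the standard representation.

It follows that $H_\Q=(V_\Q\otimes U)\oplus H'$, where $\mathfrak s$ acts trivially on $U$ and $H'$, and $\eta$ acts on the first summand through $V$. Thus all $\mathfrak s$-equivariant maps between $V$ and $H$ are morphisms of Hodge structures. Finally, $K$-classes are sums of Hodge classes, so $f$ and $f'$ are equivariant.
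\end{proof}

\begin{claim}
There is a $K$-class $\alpha$ on $A\times A$ whose component in $H^{even}\otimes H^{even}$ is divisible by $2$, and whose component in $H^1\otimes H^1$ is an odd multiple of $\ell$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $E=H^*(A^n,R)$ and $P=\Hom(V,E)$. Using Poincar\'e duality on $B'$, regard $f|_V$ and $f'|_V$ as invariant elements of $P\otimes\wedge^*H$ and $P\otimes(\wedge^*H)^\vee$. By Proposition \ref{contract}, their contraction reduces to
\[
\bar\tau=\sum_af_a\otimes f'_a\in\cH\otimes\cH .
\]
Signs play no role modulo $2$. Since $m$ is odd, $\sum_a(f_a,f'_a)=1$. So $\bar\tau$ remains nonzero after dividing both factors by the radical. By Proposition \ref{span}, there are $r,r'$ and $Q,Q'$ with
\begin{equation}\label{odd}
\sum_a(f_a,f_{r,Q})(f'_a,f_{r',Q'})=1 .
\end{equation}
Here $Q$ and $Q'$ are classes of line bundles on $A^n$.

Restrict the $K$-class $(f\otimes f')(\omega)$ on $B\times B$ to $A^n\times A^n\times\Delta_{B'}$, and push it forward to $A^n\times A^n$. Abelian varieties have trivial Todd class, so the result is a $K$-class $\varepsilon$. Its reduction is $\sum_a(f_a\otimes f'_a)(\bar\omega)$. Now form the $K$-class
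\[
\alpha'=(pr_r\times pr_{r'})_*\bigl(\varepsilon\cdot(\exp Q\otimes\exp Q')\bigr)
\]
on $A\times A$.

Every element of $\cH$ takes values in odd degrees. To see this, use the one-parameter subgroup of $\Sp$ with weights $\pm1$ on $\bar V$, whose weights on the even part of $\bar E$ are even. Hence $\bar\alpha'$ lies in $H^{odd}\otimes H^{odd}$. Moreover, \eqref{odd} gives
\[
\int_{A\times A}\alpha'\cdot(x\otimes y)\equiv\langle x,y\rangle\pmod2\qquad(x,y\in V).
\]
So the component of $\alpha'$ in $H^9\otimes H^9$ is nonzero modulo $2$. Let $\alpha$ be the Fourier transform of $\alpha'$ in both factors. Its component in $H^1\otimes H^1$ is an integral Hodge class, hence a multiple of $\ell$, and this multiple is odd.
\end{proof}

\begin{claim}
The class $\theta^4/4!$ is algebraic.
\end{claim}

\begin{proof}[Proof of Claim]
As in the classical computation for Picard bundles on Jacobians \cite{M}, we obtain divided powers as Chern classes. Let $\alpha_j$ be the part of $\alpha$ of degree $2j$. The corresponding total Chern class
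\[
c=\exp(\alpha_1-\alpha_2+2!\,\alpha_3-3!\,\alpha_4+\cdots)
\]
is the class of an integral algebraic cycle. For an integral class $x$ of positive even degree, $\exp x$ is integral and $\exp(2x)\equiv1\pmod2$. Therefore $\exp\alpha_1\equiv c\exp\alpha_2\pmod 2$.

The integral Hodge classes in $H^3\otimes H^1$ and $H^1\otimes H^3$ are the multiples of $\ell\theta_1$ and $\ell\theta_2$. By the previous claim, $\alpha_1\equiv\ell$ and $\alpha_2\equiv a\ell\theta_1+b\ell\theta_2$ modulo $2$, for some integers $a,b$. For $j\ge2$, the class $(\ell\theta_r)^j/j!=j!\,(\ell^j/j!)(\theta_r^j/j!)$ is even. So
\[
\exp\ell\equiv c\,(1+a\ell\theta_1)(1+b\ell\theta_2)\pmod2 .
\]
The right side is algebraic. Applying it as a correspondence to $\theta$ produces an algebraic curve class congruent to $\theta^4/4!$ modulo $2$. This class is an odd multiple of $\theta^4/4!$. Since $i_*C=2\theta^4/4!$ is also algebraic, the claim follows.
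\end{proof}

For a smooth projective variety $Y$, let $\cI_Y\subset\End(\h(Y))$ be the two-sided ideal of morphisms that factor through a motive of Abelian type. Then $\h(Y)$ is of Abelian type if and only if $\Delta_Y\in\cI_Y$. This ideal is stable under transposition. It contains the exterior products, which factor through Tate motives.

\begin{proof}[Proof of Theorem \ref{2}]
\emph{Each of (i) and (ii) implies (iii).} Let $Y$ be $S$ or $X$. Suppose that $\Delta_Y$ is a sum of composites $\h(Y)\to\h(B_j)(n_j)\to\h(Y)$. Replace the subvarieties in these correspondences by their structure sheaves. This gives $K$-maps $F_j$ from $Y$ to $B_j$ and $G_j$ from $B_j$ to $Y$, such that $\sum G_jF_j$ is the identity plus a map that raises degrees. Its inverse is a $K$-map, by a finite geometric series. After modifying the $G_j$, we may thus assume that $\sum G_jF_j=id$.

There is a $K$-map $\Phi$ from $X$ to $Y$ such that $\int_Y\Phi(x)\Phi(y)\td_Y$ is an odd multiple of $\langle x,y\rangle$ on $H^3(X,\Z)$. For $Y=X$, take the identity. For $Y=S$, take the map with kernel $\ch(\cO_{\mathcal L})$. We have $c_1(T_{\mathcal L/S})=2h-g$, and $hx=0$ for $x\in H^3(X)$. So
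\[
\Phi(x)=p_*\bigl(q^*x\cdot\td(T_{\mathcal L/S})\bigr)=(1-g/2)\,p_*q^*x .
\]
Since $\td_S=1-g/2+\cdots$, Proposition \ref{facts} gives
\[
\int_S\Phi(x)\Phi(y)\td_S=-\frac32\int_Sg\cdot p_*q^*x\cdot p_*q^*y=-9\langle x,y\rangle .
\]
In both cases,
\[
\int_Y\Phi(x)\Phi(y)\td_Y=\sum_j\int_{B_j}F_j\Phi(x)\cdot{}^tG_j\Phi(y).
\]
Each summand is an integral form that is invariant under the Hodge group, so it is an integer multiple of $\langle x,y\rangle$. One of these multiples is odd, and Proposition \ref{key} applies.

\medskip
\emph{Conditions (iii) and (iv) are equivalent} by \cite{V17} Theorem 1.7.

\medskip
\emph{(iv) implies (ii).} Write $\Delta_X=X\times pt+\Gamma$, where no component of $\Gamma$ dominates the first factor. Resolve the images of these components in the first factor, and multiply them by projective spaces if necessary. This shows that $\Gamma$ factors through $\h(T)$, where $T$ is a disjoint union of smooth projective surfaces. Then ${}^t\Gamma$ factors through $\h(T)(-1)$.

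Modulo $\cI_X$ we have $\Delta_X\equiv{}^t\Gamma\circ\Gamma$. This composite factors through a morphism $\h(T)\to\h(T)(-1)$, that is, a divisor class on $T\times T$. On each component, such a class is a sum of exterior products and a pull-back from a product of Albanese varieties. Hence $\Delta_X\in\cI_X$.

\medskip
\emph{(iii) implies (i).} For each $j$, we find $u_j\in\cI_S$ that acts as the identity on $H^j(S,\Z)$. Take $u_0=o\times S$ and $u_4=S\times o$.

Under (iii), there is a cycle $\Gamma\in CH^2(A\times S)$ that induces the inverse of $i_*$ on $H_1$. This follows from Voisin's universal codimension $2$ cycle and Shen's universal generation theorem \cite{Sh}; see \cite{V22} Sections 1 and 3.1. Take $u_1=\h(i)\circ{}^t\Gamma$ and $u_3={}^tu_1$.

By \cite{BG} Theorem 1.1, condition (iii) also implies that $\ell^2/2$ is the class of a cycle $\Xi$ on $A\times A$. A computation in a symplectic basis shows that, up to a common sign, the Fourier transform of $x\,\theta^3/3!$ is $x$ for primitive $x\in H^2(A)$, and is $-4\theta$ for $x=\theta$. So $(i\times i)^*\Xi$ acts on $H^2(S)$ as $x\mapsto\pm\bigl(x-(x\cdot C)C\bigr)$. Take $u_2=C\times C\pm(i\times i)^*\Xi$.

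The composite $u=\prod_j(\Delta_S-u_j)$ is congruent to $\Delta_S$ modulo $\cI_S$, and its integral cohomology class is zero. The rational motive of $S$ is finite-dimensional, so Kimura's nilpotence theorem (\cite{K} Proposition 7.5) shows that some power $u^n$ is torsion. Bloch's map
\[
CH^2(S\times S)_{tors}\to H^3(S\times S,\Q/\Z)
\]
commutes with correspondences \cite{Bl} and is injective \cite{CSS}. Hence $u^{n+1}=(\Delta_S\times u)_*u^n=0$. It follows that $\Delta_S\in\cI_S$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{3}]
The integral statements follow from Theorem \ref{2} and the theorem of \cite{EGS} quoted in the introduction. So the ring $\End(\h(S))/\cI_S$ is nonzero. By Proposition \ref{four}, it is killed by $4$. Its tensor product with $\Lambda$ therefore vanishes exactly when $2$ is invertible in $\Lambda$. This vanishing is equivalent to $\h(S)$ being of Abelian type with coefficients in $\Lambda$.
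\end{proof}

\end{document}
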